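\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\rd}{\bR^d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\colp}{Co\,L^p}
\newcommand{\Mqr}{M^{q,r}_m}

\begin{document}

\begin{abstract}
We give a short proof of Gr\"ochenig's theorem that the coorbit spaces
$\colp$, $p\neq 2$, of the nilpotent group $G_{5,3}$ are not weighted
modulation spaces. The proof compares a compactly supported chirp with
its conjugate reflection. Every modulation space assigns comparable
norms to these two functions, and the coorbit space does not. The same
comparison applies to $G_{6,19}$ and to the Dynin-Folland group.
\end{abstract}

\title[Conjugate Reflection and Coorbit Spaces]{Conjugate Reflection and
the Coorbit Spaces of Nilpotent Lie Groups}
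\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{42B35, 22E25, 46E35}
\keywords{nilpotent Lie group, coorbit space, modulation space, chirp}
\maketitle

\section{Introduction}

Coorbit theory~\cite{FG89} measures the size of a function by the decay
of its coefficients with respect to a group representation. The
Heisenberg group produces the modulation spaces in this way, and one
would like to know whether other nilpotent groups produce anything else.
Fischer, Rottensteiner, and Ruzhansky~\cite{FRR} found the first such
example, the Dynin-Folland group, by means of decomposition spaces.
Gr\"ochenig~\cite{Gro21} then found examples on $\bR^2$; see also the
survey~\cite[Sec.~4.3]{Ber}. His main result~\cite[Thm.~3.2]{Gro21} is
that
\begin{equation}\label{eq:main}
 \colp(G_{5,3}/Z)\neq M^p_m(\bR^2)
\end{equation}
for all $p\in[1,\infty]$, $p\neq2$, and all moderate weights $m$.

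The proof in~\cite{Gro21}, which is the only one we know, shows that a
bounded family of chirps in the coorbit space is unbounded in $M^p_m$.
This requires control of the unknown weight. For $p<2$ the inclusion
$\colp\subseteq L^2$ and the embedding theory of modulation spaces give
a lower bound for $m$, and the short-time Fourier transform of a
Gaussian chirp is then computed explicitly. The case $p>2$ follows by
duality.

Our idea is to estimate no modulation space norm at all. For a real,
even bump function $g$, consider the \emph{pair} of chirps
\[
 e^{2\pi iu(s+t^2/2)}g(s,t)\qquad\text{and}\qquad
 e^{2\pi iu(s-t^2/2)}g(s,t),\qquad u\to\infty .
\]
They are exchanged by $f\mapsto\overline{f(-\,\cdot\,)}$, and for this
reason alone their modulation space norms are comparable, whatever the
weight. Yet the first lies in the orbit of $g$ under $G_{5,3}$, and the
second is almost orthogonal to the entire orbit, by one integration by
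parts. Thus embedding theorems, duality, and Gaussian integrals are not
needed. As the argument does not see the exponents of the modulation
space either, it excludes all mixed-norm spaces $\Mqr$ at once.

Testing on an orbit of chirps is Gr\"ochenig's idea. What we add is the
reflected partner, and the tools for handling it are classical.
Conjugate reflection is one of the trivial ambiguities of phase
retrieval~\cite{BP}. Lemma~\ref{reflect} is related to the fact that
modulation spaces are locally Fourier-Lebesgue spaces~\cite{RSTT}. The
use of van der Corput's lemma to estimate Fourier-Lebesgue norms of
oscillating functions goes back to Leibenson, Kahane, and Alp\'ar;
see~\cite{Leb} for the history.

Section~2 contains the definitions and three elementary lemmas. We prove
\eqref{eq:main} in Section~3.1. Sections~3.2 and~3.3, which are not
needed for \eqref{eq:main}, recover the other distinctness results
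of~\cite{Gro21}, now for arbitrary weighted modulation spaces.

We write $A\asymp B$ if $A/B$ lies between two positive constants that
do not depend on the function or the parameter $u$ under consideration.

\section{Coorbit Spaces}

Throughout, $g\in C_c^\infty(\rd)$ is real-valued, even, supported in
the closed unit ball $B$, and normalized by $\|g\|_2=1$.

\subsection{Coorbit spaces and modulation spaces}
Let $G$ be a simply connected nilpotent Lie group with center $Z$. Let
$\pi$ be an irreducible unitary representation of $G$ that is
square-integrable modulo $Z$, realized on $L^2(\rd)$ with smooth vectors
$\cS(\rd)$. Put $Vf(x)=\langle f,\pi(x)g\rangle$. Then $|Vf|$ is a
function on $G/Z$, and square-integrability means that
\begin{equation}\label{eq:orth}
 \|Vf\|_{L^2(G/Z)}=c_\pi\|f\|_2\qquad\text{for } f\in L^2(\rd),
\end{equation}
with a constant $c_\pi>0$. For $1\le p\le\infty$ the coorbit space
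$\colp(G/Z)$ consists of all $f\in\cS'(\rd)$ for which
\[
 \|f\|_{\colp}=\|Vf\|_{L^p(G/Z)}<\infty .
\]
By the invariance of Haar measure,
$\|\pi(y)g\|_{\colp}=\|g\|_{\colp}\in(0,\infty)$ for all $y\in G$.

As in~\cite{Gro21}, a weight $m:\bR^{2d}\to(0,\infty)$ is called
moderate if $m(z+w)\le v(w)m(z)$ for some $v$ of polynomial growth. Let
\[
 Sf(x,\xi)=\int_{\rd}f(t)\,g(t-x)\,e^{-2\pi i\xi\cdot t}\,dt
\]
be the short-time Fourier transform. For $1\le q,r\le\infty$ the
modulation space $\Mqr(\rd)$ consists of all $f\in\cS'(\rd)$ for which
\[
 \|f\|_{\Mqr}=\Big\|\,\big\|m(x,\xi)\,Sf(x,\xi)\big\|_{L^q(dx)}
 \Big\|_{L^r(d\xi)}<\infty ,
\]
and $M^q_m=M^{q,q}_m$.

From the general theory we take only the following. \emph{These spaces
are Banach spaces, continuously embedded in $\cS'(\rd)$, and replacing
$g$ by another non-zero Schwartz function gives the same space with an
equivalent norm}; see~\cite[Thm.~4.2]{FG89}
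and~\cite[Sec.~11.3]{book}. So our choice of $g$ is no restriction.
Moreover, by the closed graph theorem, two of these spaces that coincide
as sets have equivalent norms.

\subsection{Conjugate reflection}
The conjugate reflection of $f$ about a point $c\in\rd$ is
\[
 f^*(t)=\overline{f(2c-t)} .
\]

\begin{lemma}\label{reflect}
If $f\in\cS'(\rd)$ is supported in $c+B$, then
$\|f^*\|_{\Mqr}\asymp\|f\|_{\Mqr}$, with constants depending only on
$m$.
\end{lemma}

\begin{proof}
Since $g$ is real and even, the substitution $t\to2c-t$ gives
\[
 |Sf^*(x,\xi)|=|Sf(2c-x,\xi)| .
\]
Both sides vanish unless $|x-c|\le2$. For these $x$ we have
$m(x,\xi)\le C\,m(2c-x,\xi)$ with $C=\sup_{|w|\le4}v(w)$. Hence
$\|f^*\|_{\Mqr}\le C\|f\|_{\Mqr}$. The reverse inequality follows from
$f^{**}=f$.
\end{proof}

\subsection{Chirps}
We need the simplest case of van der Corput's lemma.

\begin{lemma}\label{vdc}
Let $P$ be a real polynomial of degree at most $2$ on $\rd$ and $e$ a
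unit vector. If $\partial_eP$ or $\partial_e^2P$ is a constant $a$ with
$|a|\ge1$, then, with an absolute constant $C$,
\[
 \Big|\int_{\rd}e^{2\pi iP(t)}h(t)\,dt\Big|\le
 C|a|^{-1/2}\,\|\nabla h\|_1\qquad\text{for } h\in C_c^\infty(\rd).
\]
\end{lemma}

\begin{proof}
On a line parallel to $e$, $P$ has the form $a\tau+b$ or
$a(\tau-\tau_0)^2/2+b$. In both cases $e^{2\pi iP}$ has a primitive
bounded by $C|a|^{-1/2}$. In the second case this follows by scaling
from the convergence of the Fresnel integral
$\int_0^\infty e^{\pi i\tau^2}d\tau$. Integrate by parts on each line,
and then integrate over the lines.
\end{proof}

A bound for the supremum of $Vf$ suffices for all $p\neq2$.

\begin{lemma}\label{flat}
Assume that $\|h_u\|_2=1$ and $\|Vh_u\|_\infty\to0$ as $u\to\infty$.
Then $\|h_u\|_{\colp}\to\infty$ if $p<2$, and $\|h_u\|_{\colp}\to0$ if
$p>2$.
\end{lemma}

\begin{proof}
For $p=\infty$ this is the hypothesis. Otherwise, $F=Vh_u$ has
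$\|F\|_2=c_\pi$ by \eqref{eq:orth}, and
\[
 \|F\|_2^2\le\|F\|_\infty^{2-p}\|F\|_p^p\quad(p<2),\qquad
 \|F\|_p^p\le\|F\|_\infty^{p-2}\|F\|_2^2\quad(p>2). \qedhere
\]
\end{proof}

\section{Concrete examples}

The names of the groups and the formulas for their representations are
those of~\cite{Gro21}. In each case the Haar measure of $G/Z$ is
Lebesgue measure in the non-central coordinates. We drop unimodular
factors from $Vf$.

\subsection{The group $G_{5,3}$}
This group has the brackets $[X_5,X_4]=X_2$ and
$[X_5,X_2]=[X_4,X_3]=X_1$. For $\lambda\ne0$ it acts on $L^2(\bR^2)$ by
\[
 \pi_\lambda(x)f(s,t)=
 e^{2\pi i\lambda(x_1-x_3x_4+x_4s-x_2t+x_4t^2/2)}f(s-x_3,t-x_5).
\]
A change of $\lambda$ only rescales the variables $x_2,x_4$ in $|Vf|$,
so we take $\lambda=1$. Then
\begin{equation}\label{eq:V}
 Vf(x_2,\dots,x_5)=\int_{\bR^2}f(s,t)\,g(s-x_3,t-x_5)\,
 e^{-2\pi i(x_4(s+t^2/2)-x_2t)}\,ds\,dt .
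\end{equation}

\begin{tm}\label{different}
Let $p,q,r\in[1,\infty]$, $p\neq2$, and let $m$ be a moderate weight on
$\bR^4$. Then
\[
 \colp(G_{5,3}/Z)\neq\Mqr(\bR^2).
\]
\end{tm}

The case $q=r=p$ is~\cite[Thm.~3.2]{Gro21}, and the case $q=r$, $m=1$
is~\cite[Prop.~3.1]{Gro21}.

\begin{proof}
For $u\ge1$ take the following function and its conjugate reflection
about $0$:
\[
 f_u(s,t)=e^{2\pi iu(s+t^2/2)}g(s,t),\qquad
 f_u^*(s,t)=e^{2\pi iu(s-t^2/2)}g(s,t).
\]
By \eqref{eq:V}, $Vf_u$ is a translate of $Vg$ in the variable $x_4$.
If the two spaces were equal, their norms would be equivalent, and
Lemma~\ref{reflect} would give
\begin{equation}\label{eq:contra}
 \|f_u^*\|_{\colp}\asymp\|f_u\|_{\colp}=\|g\|_{\colp}
 \qquad\text{for all } u\ge1 .
\end{equation}

However, $Vf_u^*(x)=\int e^{2\pi iP}h$ with
$h(s,t)=g(s,t)\,g(s-x_3,t-x_5)$ and
\[
 P(s,t)=(u-x_4)\,s-(u+x_4)\,t^2/2+x_2t .
\]
The constants $\partial_sP=u-x_4$ and $\partial_t^2P=-(u+x_4)$ differ by
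$2u$, so one of them has modulus at least $u$. Since
$\|\nabla h\|_1\le2\|\nabla g\|_2$ by the Cauchy-Schwarz inequality,
Lemma~\ref{vdc} yields $\|Vf_u^*\|_\infty=O(u^{-1/2})$. By
Lemma~\ref{flat}, $\|f_u^*\|_{\colp}$ tends to $\infty$ or to $0$. This
contradicts \eqref{eq:contra}.
\end{proof}

\begin{rem}
A single distribution separates $\colp(G_{5,3}/Z)$ from all modulation
spaces. The elements of $\colp$ supported in $B$ form a closed subspace.
If it were invariant under the involution $f\mapsto f^*$ (with $c=0$),
the closed graph theorem would imply \eqref{eq:contra}. Hence there is
an $f\in\colp$ supported in $B$ with $f^*\notin\colp$. By
Lemma~\ref{reflect}, each $\Mqr$ contains both $f$ and $f^*$ or neither.
\end{rem}

\subsection{The group $G_{6,19}$}
Here the brackets are $[X_6,X_5]=X_4$, $[X_6,X_3]=X_1$, and
$[X_5,X_4]=X_2$. For $\lambda\mu\ne0$ the representation is
\[
 \pi_{\lambda,\mu}(x)f(s,t)=
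 e^{2\pi i\lambda(x_1-x_3t)}\,e^{2\pi i\mu(x_2-x_4s-x_6(s-x_5)^2/2)}
 f(s-x_5,t-x_6).
\]

\begin{prop}
Let $p,q,r\in[1,\infty]$, $p\ne2$, and let $m$ be moderate. The space
$\colp(G_{6,19}/Z)$ of $\pi_{\lambda,\mu}$ is different from
$\Mqr(\bR^2)$ and from $Co\,L^q(G_{5,3}/Z)$.
\end{prop}

\begin{proof}
Let $f_u=\pi_{\lambda,\mu}(0,\dots,0,u)g$, that is,
$f_u(s,t)=e^{-\pi i\mu us^2}g(s,t-u)$. Its conjugate reflection about
$c=(0,u)$ is $f_u^*=\overline{f_u}$. The functions $f_u$ and $f_u^*$
have comparable norms in $\Mqr$ by Lemma~\ref{reflect}. They have equal
norms in $Co\,L^q(G_{5,3}/Z)$, because complex conjugation of $f$ only
changes the signs of $x_2,x_4$ in the modulus of \eqref{eq:V}. So
equality with either space would imply \eqref{eq:contra} in
$\colp(G_{6,19}/Z)$.

For $\pi_{\lambda,\mu}$ we have $Vf_u^*(x)=\int e^{2\pi iP}h$, where $P$
is quadratic,
\[
 \partial_s^2P=\mu(u+x_6),\qquad h(s,t)=g(s,t-u)\,g(s-x_5,t-x_6).
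\]
For $u\ge2$, $h$ vanishes unless $x_6\ge0$, and then
$|\partial_s^2P|\ge|\mu|u$. Again $\|\nabla h\|_1\le2\|\nabla g\|_2$, so
Lemmas~\ref{vdc} and~\ref{flat} contradict \eqref{eq:contra}.
\end{proof}

\subsection{The Dynin-Folland group}
This seven-dimensional group $G$ acts on functions of
$t=(t_3,t_2,t_1)\in\bR^3$ by
\[
 \pi(z,y,x)f(t)=e^{2\pi i(z+y_1t_1+y_2t_2+y_3(t_3-t_1t_2/2))}
 f(t_3+x_1+t_1x_2,\,t_2+x_2,\,t_1+x_3).
\]
The next statement contains~\cite[Prop.~3.4]{Gro21}. The distinctness of
these spaces from the modulation spaces was discovered in~\cite{FRR},
where weighted and mixed-norm coorbit spaces and higher dimensions are
also treated.

\begin{prop}
Let $p,q,r\in[1,\infty]$, $p\ne2$, and let $m$ be moderate. Then
$\colp(G/Z)\ne\Mqr(\bR^3)$.
\end{prop}

\begin{proof}
The function $f_u=e^{2\pi iu(t_3-t_1t_2/2)}g$ lies in the orbit of $g$,
and its conjugate reflection about $0$ is
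$f_u^*=e^{2\pi iu(t_3+t_1t_2/2)}g$. By Lemma~\ref{reflect}, equality of
the spaces would imply \eqref{eq:contra}. Now
$Vf_u^*(y,x)=\int e^{2\pi iP}h$ with
\begin{align*}
 P(t)&=(u-y_3)\,t_3+(u+y_3)\,t_1t_2/2-y_1t_1-y_2t_2,\\
 h(t)&=g(t)\,g(t_3+x_1+t_1x_2,\,t_2+x_2,\,t_1+x_3).
\end{align*}
Since $h$ is supported in $B$ and vanishes unless $|x_2|\le2$, the norm
$\|\nabla h\|_1$ is bounded uniformly in $x$. For $e=(0,1,1)/\sqrt2$,
one of the constants $\partial_{t_3}P=u-y_3$ and
$\partial_e^2P=(u+y_3)/2$ has modulus at least $u/2$. Lemmas~\ref{vdc}
and~\ref{flat} contradict \eqref{eq:contra} once more.
\end{proof}

\end{document}
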